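\documentclass[12pt]{extarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\s}[1]{\sigma_{#1}}
\newcommand{\new}[1]{\underline{#1}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Proj}{Proj}

\title{\bf Positive del Pezzo Geometry in Degree One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the moduli space of marked del Pezzo surfaces of degree one is a positive geometry for each of its real regions. Eight cross ratios identify a region with the positive orthant and make all units subtraction-free. The closure of a region in the log canonical model is homeomorphic to a simple $8$-polytope with $70$ facets and $9961$ vertices. This extends a theorem of Early, Geiger, Panizzut, Sturmfels and Yun from cubic surfaces to all degrees.
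\end{abstract}

\section{Introduction}

Blowing up eight points of $\mathbb{P}^2$ gives a del Pezzo surface of degree one, provided that no three of them lie on a line, no six lie on a conic, and no cubic through all eight is singular at one of them. Such configurations form a very affine variety $Y$ of dimension $8$, on which the Weyl group $W=W(E_8)$ acts. We determine the shape of the {\em regions} of $Y$, that is, of the connected components of its real locus.

Early, Geiger, Panizzut, Sturmfels and Yun \cite{EGPSY} studied the corresponding spaces $Y(3,6)$ and $Y(3,7)$ for six and seven points, and they named their regions {\em pezzotopes}. They proved that the $E_6$ pezzotope is a curvy polytope and a positive geometry in the sense of \cite{ABL}, and they expected both statements for $E_7$. For eight points they considered only the Euler characteristic of a larger space $Y(3,8)$, in which the condition on cubics is dropped. Sturmfels and Telen \cite{ST} and Hollering, Pavlov and Pratt \cite{HPP} have since related the canonical forms of $Y(3,6)$ to its logarithmic forms and its log canonical embedding.

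This article treats $E_8$, the last case of the series. Our first result supplies coordinates. A rational function is {\em subtraction-free} if it is a ratio of polynomials with positive coefficients.

\begin{mainthm}{\ref{thm:param}}
The eight cross ratios in \eqref{eq:y} define an open embedding $Y\to(\C^*)^8$ which maps a region onto $\R^8_{>0}$. Every unit on $Y$ is a constant multiple of a subtraction-free function of $y_1,\dots,y_8$.
\end{mainthm}

Let $g$ be a reduced equation of $(\C^*)^8\setminus Y$. We call its Newton polytope $\Pi$ the {\em $E_8$ pezzotope}.

\begin{mainthm}{\ref{thm:polytope}}
The $8$-polytope $\Pi$ is simple, its normal fan is unimodular, and its f-vector is
\[(9961,\,39844,\,65408,\,56770,\,27941,\,7750,\,1124,\,70).\]
The space $Y$ has $87091200$ regions, and they form one orbit under $W$.
\end{mainthm}

Our main result places these polytopes in a single compactification of $Y$.

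\begin{mainthm}{\ref{thm:main}}
The log canonical model of $Y$ has a smooth quasi-projective open subset $V\supset Y$, with simple normal crossing boundary, in which the closure of each region is homeomorphic to $\Pi$ as a stratified space. Let $X$ be any smooth projective real compactification of $V$ such that $X\setminus Y$ has simple normal crossings. Then $(X,\overline P)$ is a positive geometry for every region $P$. The canonical forms are the $W$-translates of
\[\Omega\,=\,\dlog y_1\wedge\dots\wedge\dlog y_8 .\]
\end{mainthm}

The proof builds $Y$ along a chain $D_5\subset E_6\subset E_7\subset E_8$, so it covers the smaller moduli spaces on the way (Corollary \ref{cor:all}). No step relies on a computer.

We use several ideas from earlier work. The description of units and boundary divisors by root subsystems is due to Sekiguchi and to Hacking, Keel and Tevelev \cite{HKT}. The regions for $E_6$ and $E_7$ are governed by graphs on ten roots \cite{Sek,SY}. To our knowledge, the analogous graph for $E_8$ first appeared in work of Fukui and Sekiguchi \cite{FS} on arrangements of eight lines; compare also the oval and bridge classes in \cite{FKh}. The transitivity of $W$ also follows from the deformation classification in \cite{DIK}, and we claim no priority for it or for the number of regions. Passing from a subtraction-free parametrization to a fan and a toric chart follows \cite{AHL,SW}. What is new here is the parametrization, the polytope, and the positive geometry.

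We recall two definitions. Consider a smooth projective real variety $X$ and a closed semialgebraic set $X_{\ge0}\subset X(\R)$ which is the closure of its oriented interior. This pair is a {\em positive geometry} if the components of its boundary are positive geometries, and there is a unique top form on $X$ with simple poles along these components, no other poles, and their canonical forms as residues. The canonical form of a point is $\pm1$. The {\em log canonical model} of $Y$ is the scheme $\Proj R$, where $R=\bigoplus_m H^0(X',m(K_{X'}+B))$ for a smooth compactification $X'$ with normal crossing boundary $B$. The ring $R$ depends only on $Y$. We neither prove nor use that it is finitely generated.

Section \ref{sec2} determines the signs of all cross ratios on one region, and Section \ref{sec3} derives the parametrization. In Section \ref{sec4} we construct a simplicial sphere from a graph, and in Section \ref{sec5} we show that it is dual to $\Pi$. Section \ref{sec6} contains the proof of the main theorem and the $E_8$ amplitude.

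\section{Roots, Cross Ratios, and Signs}\label{sec2}

This section expresses the units on $Y$ in terms of roots. Let $\Phi$ be the set of $120$ roots of $E_8$, taken up to sign. The roots
\[ij=e_i-e_j\qquad\text{and}\qquad ij^+=e_i+e_j\qquad(1\le i<j\le8)\]
form a subsystem $D_8$. The other $64$ roots are the {\em spinors}
$\s I=\frac12(e_1+\dots+e_8)-\sum_{i\in I}e_i$, where $|I|$ is even. Complementary sets give the same element of $\Phi$.

Fixing four of the eight points identifies $Y$ with the complement in $\C^8$ of $48+28+8=84$ irreducible hypersurfaces, which come from lines, conics and cubics. Hence the group $M=\cO(Y)^*/\C^*$ has rank $84$, and the units generate $\cO(Y)$.

Place the points on a nodal cubic, with smooth locus $\C^*$. Restriction of line bundles to the cubic gives a character $\chi$ of the lattice $E_8$. The configuration is determined by $\chi$, and it lies in $Y$ exactly when $\chi(\alpha)\ne1$ for all roots $\alpha$. The resulting morphism to $Y$ is dominant, real and $W$-equivariant; see \cite{DO,Loo}. The element $-1\in W$ acts trivially on $Y$, being induced by the Bertini involution. Therefore each unit pulls back to a constant multiple of
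\[\prod_{\alpha\in\Phi}\Delta_\alpha^{n_\alpha},\qquad\text{where}\quad\Delta_\alpha=\chi(\alpha)^{1/2}-\chi(\alpha)^{-1/2}.\]
The exponent vector $n$ embeds $M$ into $\Z^\Phi$.

A subsystem $D_4\subset\Phi$ is the union of three {\em frames} $A,B,C$, each consisting of four orthogonal roots. The difference of the indicator vectors of two frames lies in $M$, and we denote it by $A/B$. Indeed, let $z_i\in\C^*$ be the parameter of the point $p_i$. The line $p_5p_i$ has the coordinate $z_i+1/(z_iz_5)$ in the pencil at $p_5$, and the difference of two such coordinates is $(z_i-z_j)(1-1/(z_iz_jz_5))$. So the cross ratios of four of these lines are, up to sign, the ratios of the frames of a $D_4$. All subsystems $D_4$ are conjugate under $W$.

For $t$ in the chamber $t_1>\dots>t_7>|t_8|$ of $D_8$, put $\chi(\alpha)=e^{2\alpha\cdot t}$ on $D_8$ and $\chi(\alpha)=-e^{2\alpha\cdot t}$ on spinors. Then
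\begin{equation}\label{eq:sinh}
|\Delta_\alpha|=2|\sinh(\alpha\cdot t)|\ \text{ on }D_8,\qquad|\Delta_\alpha|=2\cosh(\alpha\cdot t)\ \text{ on spinors}.
\end{equation}
The chamber maps into a single region, denoted $P$ from now on. We scale each unit so that it equals $\prod|\Delta_\alpha|^{n_\alpha}$ on the chamber. Thus $M$ becomes a group of functions that are positive on $P$. By the linear relation among cross ratios, each $D_4$ has exactly one frame $C$ with
\begin{equation}\label{eq:sum}
C/A\,=\,1+B/A .
\end{equation}
We call $C$ the {\em sum frame}.

\begin{lem}\label{lem:sign}
The sum frames are as follows.
\begin{itemize}
\item[(a)] For $i<j<k<l$, the roots of $D_8$ supported on these four indices have the sum frame $\{ik,ik^+,jl,jl^+\}$.
\item[(b)] Let $\eta=\frac12\sum\eta_ie_i$ be a spinor, and let $\eta^{ab}$ arise from it by changing the signs $\eta_a,\eta_b$. The three pairings of four indices give the three frames
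\[(ab|cd)=\{\eta_ae_a-\eta_be_b,\ \eta_ce_c-\eta_de_d,\ \eta^{ab},\ \eta^{cd}\}\]
of a $D_4$. If $\eta_at_a>\eta_bt_b>\eta_ct_c>\eta_dt_d$, then the sum frame is $(ac|bd)$.
\item[(c)] Suppose that one frame consists of roots $\beta_1,\dots,\beta_4$ of $D_8$, with $\beta_i\cdot t>0$, and the other two consist of spinors. The sum frame is the one containing $\frac12(\beta_1+\beta_2+\beta_3-\beta_4)$.
\end{itemize}
\end{lem}

\begin{proof}
After clearing denominators, \eqref{eq:sum} is an identity among analytic functions, so it holds for all $t\in\R^8$. Let $\alpha$ be a simple root of the intersection of our $D_4$ with $D_8$. At a general point of the corresponding wall, the factor of $\alpha$ vanishes and the other eleven factors are positive. So $\alpha$ is not in the sum frame. This proves (a) and (b).

In (c), write $p_\pm=2\cosh((\beta_1\pm\beta_2)\cdot t)$ and $q_\pm=2\cosh((\beta_3\pm\beta_4)\cdot t)$. The products of \eqref{eq:sinh} over the three frames are the three terms of the identity
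\[(p_++q_-)(p_-+q_+)=(p_++q_+)(p_-+q_-)+(p_+-p_-)(q_+-q_-).\qedhere\]
\end{proof}

We refer to $\eta_aa,\eta_bb,\eta_cc,\eta_dd$ as the {\em signed indices} in (b). One case will be used often. The {\em type} of $\s I$ is $I\cap\{2,\dots,7\}$, so there are two spinors of each type. Let $J$ be a type, and let $j,k\in\{2,\dots,7\}\setminus J$ be distinct. Apply (b) to the indices $1,j,k,8$, with either spinor $\eta$ of type $Jk$. We obtain the following rule.
\begin{itemize}
\item[$(*)$] Each spinor of type $Jj$ lies in a sum frame with one spinor of type $Jk$, the root $jk^+$, and one of $18,18^+$. The other two frames consist of the spinors of types $J$ and $Jjk$, and of roots of $D_8$ supported on $1,j,k,8$.
\end{itemize}

\section{A Positive Parametrization}\label{sec3}

We now choose coordinates. Each of the following units is a ratio of two frames:
\begin{equation}\label{eq:y}
\begin{aligned}
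y_1&=\frac{\{12,12^+,57,57^+\}}{\{17,17^+,25,25^+\}},&
y_2&=\frac{\{78,78^+,15,15^+\}}{\{18,18^+,57,57^+\}},\\
y_3&=\frac{\{\s{48},\s{1457},15,78^+\}}{\{\s{14},\s{4578},17^+,58\}},&
y_4&=\frac{\{\s{47},\s{124578},12,58\}}{\{\s{1478},\s{2457},15^+,28^+\}},\\
y_5&=\frac{\{24,15,\s{15},\s{24}\}}{\{45,12,\s{12},\s{45}\}},&
y_6&=\frac{\{36^+,47^+,25^+,18^+\}}{\{\s\emptyset,\s{1258},\s{2457},\s{1478}\}},\\
y_7&=\frac{\{23,45^+,\s{46},\s{1478}\}}{\{34,25^+,\s{26},\s{1278}\}},\qquad&
y_8&=\frac{\{56,27^+,\s{2456},\s{47}\}}{\{67,25^+,\s{2467},\s{45}\}}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:sign}, the omitted frame is always the sum frame. Hence each $1+y_i$ is a unit.

\begin{thm}\label{thm:param}
The eight cross ratios in \eqref{eq:y} define an open embedding $Y\to(\C^*)^8$ which maps $P$ onto $\R^8_{>0}$. Every element of $M$ is a subtraction-free function of $y_1,\dots,y_8$.
\end{thm}

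The proof uses a chain of subsystems $\Phi_5\subset\Phi_6\subset\Phi_7\subset\Phi_8=\Phi$, of types $D_5,E_6,E_7,E_8$. In the coordinates $x_i$ on $\R^8$, these are defined by
\[\Phi_7:\ x_3=x_6,\qquad\Phi_6:\ x_3=x_6=-x_4,\qquad\Phi_5:\ x_3=x_4=x_6=0.\]
The {\em level} of a root is the least $n$ such that it lies in $\Phi_n$. We declare $44$ roots to be {\em seeds}:
\begin{itemize}
\item[] Level $5$: all roots except $27^+,58^+,28^+$.
\item[] Level $6$: the eight spinors of types $4,\ 47,\ 457,\ 2457$.
\item[] Level $7$: $24,\ 45,\ 36^+,\ 47^+,\ \s\emptyset,\ \s{12},\ \s{15},\ \s{25},\ \s{1258}$.
\item[] Level $8$: $23,\ 34,\ 56,\ 67,\ \s{26},\ \s{46},\ \s{2456},\ \s{2467},\ \s{2468},\ \s{1246}$.
\end{itemize}

\begin{lem}\label{lem:order}
The other $76$ roots can be ordered, by increasing level, so that each lies in the sum frame of a $D_4$ whose other eleven roots are earlier roots or seeds of at most the same level.
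\end{lem}

\begin{proof}
{\em Level 5.} We obtain $27^+,58^+,28^+$ from Lemma \ref{lem:sign}(a) for $1257$, $1578$, $1278$.

\smallskip
{\em Level 6.} Rule $(*)$, with $(J,j,k)=(4,5,7),(47,2,5),(4,2,7),(45,2,7)$, gives the eight spinors of types $45,247,24,245$.

\smallskip
At the next two levels we use tables. A row $A\mid B\Rightarrow C$ lists three pairs of orthogonal roots which, with suitable signs, have the same sum. They lie in the three frames of a $D_4$, with $C$ in the sum frame. The other six roots of this $D_4$ are differences of the listed ones, and they have lower level. A row may offer several pairs $C$. The new root is underlined.

\smallskip
{\em Level 7.} Sixteen roots arise as follows:
{\small\[\begin{array}{r@{\ \mid\ }l@{\quad\Rightarrow\quad}l}
(24,\s{15})&(45,\s{12})&(\new{14},\s{25}),\ (47^+,\new{\s{1257}}),\ (\new{48^+},\s{1258})\\[2pt]
(36^+,47^+)&(\s\emptyset,\s{1258})&(\s{25},\new{\s{18}}),\ (\s{12},\new{\s{58}}),\ (\s{15},\new{\s{28}})\\[2pt]
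(24,\s{58})&(45,\s{28})&(\new{48},\s{25}),\ (\new{14^+},\s{1258}),\ (47^+,\new{\s{2578}})\\[2pt]
(36^+,14^+)&(\s\emptyset,\s{2578})&(\s{25},\new{\s{78}}),\ (\s{58},\new{\s{27}}),\ (\s{28},\new{\s{57}})\\[2pt]
(24,\s{57})&(45,\s{27})&(\new{47},\s{25})\\[2pt]
(36^+,48^+)&(\s\emptyset,\s{1257})&(\s{25},\new{\s{17}})\\[2pt]
(\s{78},\s{1257})&(\s{17},\s{2578})&(\s{27},\new{\s{1578}}),\ (\s{57},\new{\s{1278}}).
\end{array}\]}%
Rows $1,3,5$ are case (b) of Lemma \ref{lem:sign}, with signed indices $2,4,5,\pm k$ for $k\in\{1,7,8\}$. Rows $2,4,6$ are case (c), with $\frac12\sum\beta_i=\s\emptyset$. The last row is $(*)$. All spinors in $\Phi_7$ are now available. The last two roots $24^+$ and $45^+$ come from (b), with $\eta_3=\eta_6$ and signed indices $(1,4,5,-2)$ and $(2,4,7,-5)$.

\smallskip
{\em Level 8.} We start with twelve roots:
{\small\[\begin{array}{r@{\ \mid\ }l@{\ \ \Rightarrow\ \ }l}
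(23,\s{46})&(34,\s{26})&(\new{35^+},\s{2456}),\ (\new{37^+},\s{2467})\\[2pt]
(56,\s{2456})&(67,\s{2467})&(\new{26^+},\s{46}),\ (\new{46^+},\s{26})\\[2pt]
(23,46^+)&(34,26^+)&(\s{2456},\new{\s{124678}}),(\s{2467},\new{\s{124568}}),(\s{2468},\new{\s{124567}}),(\s{1246},\new{\s{245678}})\\[2pt]
(56,37^+)&(67,35^+)&(\s{46},\new{\s{1268}}),\ (\s{26},\new{\s{1468}}),\ (\s{2468},\new{\s{16}}),\ (\s{1246},\new{\s{68}}).
\end{array}\]}%
These are case (b), with signed indices $2,3,4,-k$ or $5,6,7,-k$.

The spinors of level $8$ have the types $\{2,4,6\}\triangle J$ for $J\subseteq\{2,4,5,7\}$. We have obtained those with $J\subseteq\{2,4\}$ or $J\subseteq\{5,7\}$. Any other $J$ contains some $j\in\{2,4\}$ and some $k\in\{5,7\}$. Rule $(*)$ derives its two spinors from those for $J\setminus j$, $J\setminus k$ and $J\setminus jk$. Induction on $|J|$ gives the remaining $18$ spinors.

The last $17$ roots lie in $D_8$, and they come from (b) with any $\eta$ that has the required signs. The signed indices $(2,3,4,\pm k)$ give $e_3\mp e_k$ for $k=1,5,7,8$, and $(5,6,7,\pm k)$ give $e_6\mp e_k$ for $k=1,2,4,8$. Twelve of these roots are new. Finally,
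\[(1,3,4,-2),\quad(2,3,5,-4),\quad(4,6,7,-5),\quad(5,6,8,-7),\quad(2,3,4,6)\]
give $23^+,34^+,56^+,67^+$ and $36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
We list $84$ units. For $n=5,6,7,8$ in turn, take $y_{2n-9}$ and $y_{2n-8}$, and then the units $C/A$ for the steps of level $n$ in Lemma \ref{lem:order}. The two coordinates involve only seeds of level $n$ and roots of lower level. Each unit in the list has exponent $1$ at a {\em pivot} root which occurs in no earlier unit. The pivot of $C/A$ is the new root, and the pivot of $y_i$ is the first root in its numerator. So the list spans a saturated sublattice of rank $84$ in $\Z^\Phi$. It is therefore a basis of $M$.

Consider one step $C/A$. The unit $B/A$ involves neither the pivot of this step nor any later pivot. Hence it is a Laurent monomial in earlier members of the list. By \eqref{eq:sum} and induction, all members of the list are subtraction-free in $y$. The same induction shows that $\cO(Y)$ arises from $\C[y_1^{\pm1},\dots,y_8^{\pm1}]$ by inverting $76$ elements, one after another. Since $\dim Y=8$, the map $y$ is an open embedding. The inverted elements are positive on $\R^8_{>0}$, so this orthant lies in $Y$. It is a region, and it contains $P$.
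\end{proof}

The sum of the squares $\alpha^2\in\mathrm{Sym}^2\R^8$ is the same for the three frames of a $D_4$. Since $120-36=84$, the proof also recovers the description of the units in \cite{HKT}:
\begin{equation}\label{eq:M}
M\,=\,\bigl\{\,n\in\Z^\Phi\ :\ \textstyle\sum_\alpha n_\alpha\alpha^2=0\,\bigr\}.
\end{equation}

\section{Combinatorics of the $E_8$ Pezzotope}\label{sec4}

In this section we construct the simplicial complex that will turn out to be dual to $\Pi$. Let $\Gamma$ be the graph on the following ten roots, where two roots are adjacent if they are not orthogonal:
\[\begin{array}{cccccccccc}
a_0&a_1&a_2&a_3&a_4&a_5&a_6&a_7&b_1&b_5\\
12^+&23&34&45&56&67&78^+&\s\emptyset&12&78
\end{array}\]
It consists of the octagon $O=a_0a_1\cdots a_7$ and the two pendant edges $b_1a_1$ and $b_5a_5$. Indices are read modulo $8$. The group $\mathrm{Aut}(\Gamma)$ has order four, and it is generated by $i\mapsto2-i$ and $i\mapsto i+4$.

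Adapting the language of \cite{CD}, we call an induced path with $k$ vertices a {\em $k$-tube}. There are $10,10,12,12,12,12,14,4$ of these for $k=1,\dots,8$. A tube is {\em short} if $k\le5$. The $8$-tubes are the images of $L_0=b_1a_1a_2\cdots a_7$ under $\mathrm{Aut}(\Gamma)$. We write $O_k=O\setminus a_k$. Six of the $7$-tubes lie in no $8$-tube. We call them {\em maximal}:
\[O_1,\ O_3,\ O_5,\ O_7,\qquad H_7=b_1a_1a_2a_3a_4a_5b_5,\qquad H_3=b_5a_5a_6a_7a_0a_1b_1.\]
Besides tubes we need four subgraphs: $O$, $G_3=\Gamma\setminus a_3$, $G_7=\Gamma\setminus a_7$ and $Q=G_3\cap G_7$. The graph $Q$ consists of two claws, with centers $a_1$ and $a_5$. Two subgraphs are {\em compatible} if one contains the other, or if they are disjoint and no edge joins them.

Let $\widetilde K$ be the complex of pairwise compatible sets among the $86$ tubes and $O,G_3,G_7,Q$. Let $K$ be the clique complex of the following graph. Its $70$ vertices are the $56$ short tubes, the six maximal $7$-tubes, the four $8$-tubes, and $O,G_3,G_7,Q$. Compatible vertices are joined. In addition, an $8$-tube $L$ is joined to $\Theta$ whenever $\Theta$ is a maximal $7$-tube or one of $O,G_3,G_7$, and $L\cap\Theta$ is connected. There are $20$ such {\em extra edges}.

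\begin{thm}\label{thm:sphere}
The complex $K$ is a $7$-sphere with f-vector
\[(70,\,1124,\,7750,\,27941,\,56770,\,65408,\,39844,\,9961).\]
The complex $\widetilde K$ is obtained from $K$ by stellar subdivisions of the extra edges $\{L,\Theta\}$, with new vertices $L\cap\Theta$.
\end{thm}

\begin{proof}
Regard each claw as the vertex set of a tetrahedron. The join of the boundaries of these two tetrahedra with the pentagon $(a_3,a_7,G_3,Q,G_7)$ is a $7$-sphere. Its faces that are connected subgraphs of $\Gamma$ are the tubes and $O$. Subdividing these faces stellarly, by decreasing size, produces the associated nested set complex \cite{FK}. That complex is $\widetilde K$, so $\widetilde K$ is a sphere.

Subdividing an edge of a clique complex gives another clique complex. The edge is removed, and the new vertex is joined to its endpoints and to their common neighbors. No simplex of $K$ contains two $8$-tubes, so by symmetry it suffices to consider $L_0$. Its neighbors in $K$ are its short subtubes and five further vertices, which form a path. We list these five above their intersections with $L_0$:
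\[\begin{array}{ccccccccc}
H_7&\subset&G_7&\supset&O_7&\subset&O&\supset&O_1\\
b_1a_1\cdots a_5&\subset&b_1a_1\cdots a_6&\supset&a_1\cdots a_6&\subset&a_1\cdots a_7&\supset&a_2\cdots a_7.
\end{array}\]
A short tube is compatible with $L_0\cap\Theta$ exactly when it is compatible with both $L_0$ and $\Theta$. Subdivide the edges to $H_7,O_7,O_1$ first, and then those to $G_7,O$. Each new vertex is then joined precisely to the subgraphs compatible with it. In total we add the twelve $6$-tubes and the eight non-maximal $7$-tubes, and we obtain $\widetilde K$.

It remains to count faces. The compatible sets of subtubes of a $k$-tube which include that tube correspond to dissections of a $(k+2)$-gon. Their generating function is
\[\kappa_k=\sum_{j=0}^{k-1}\frac1{j+1}\binom{k-1}{j}\binom{k+1+j}{j}x^{j+1}.\]
The compatible sets of short tubes in a subgraph $H$ are counted by $Z_H=\sum\prod_T\kappa_{|T|}$. Here the sum is over the subsets of $H$ whose components $T$ are all short tubes. A face of $K$ contains an $8$-tube, or a maximal $7$-tube but no $8$-tube, or neither. Each maximal $7$-tube is compatible with exactly two vertices other than its subtubes, and these two are incompatible. Hence the face polynomial of $K$ equals
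\[4\kappa_8+6(1+2x)(\kappa_7-2x\kappa_6)+Z_\Gamma+xZ_O+2xZ_{G_7}+x(1+2x)Z_Q.\]
Expanding the sums gives the following coefficients, and with them the f-vector:
\[\begin{array}{c|rrrrrrrrr}
&1&x&x^2&x^3&x^4&x^5&x^6&x^7&x^8\\\hline
\kappa_8&0&1&35&385&1925&5005&7007&5005&1430\\
\kappa_7-2x\kappa_6&0&1&25&185&585&885&627&165&0\\
Z_\Gamma&1&56&686&3490&9097&13154&10620&4456&753\\
Z_O&1&40&380&1440&2550&2112&660&0&0\\
Z_{G_7}&1&37&371&1583&3398&3853&2201&498&0\\
Z_Q&1&20&148&512&896&768&256&0&0
\end{array}\]
As a check, the h-vector $(1,62,662,2420,3671,2420,662,62,1)$ is symmetric.
\end{proof}

The octagon gives a second labeling of the roots. The $a_i$ are linearly independent, and this determines their Gram matrix up to sign changes. So there is an orthonormal basis $h_0,\dots,h_7$ with $a_i=\pm(h_i-h_{i+1})$, where $h_{i+8}=-h_i$. Thus $O$ generates a subsystem of type $D_8$. We call the other $64$ roots $\frac12\sum\pm h_i$ {\em outer}. An outer root $\alpha$ is determined by its {\em label}
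\[\{\,i\in\Z/8\ :\ \alpha\cdot a_i\ne0\,\}.\]
The label of $b_1$ is $\{1\}$, and the labels are the subsets of odd size and odd sum. If a label contains $i$, then the reflection $s_i$ in $a_i$ replaces it by its symmetric difference with $\{i-1,i+1\}$. The isometries $h_i\mapsto-h_{3-i}$ and $h_i\mapsto h_{i+4}$ preserve $\Phi$. Hence every automorphism of $\Gamma$ is induced by an element of $W$.

\section{Geometry of the $E_8$ Pezzotope}\label{sec5}

We now realize $K$ as the positive tropicalization of $Y$. This leads to the following result.

\begin{thm}\label{thm:polytope}
The $8$-polytope $\Pi$ is simple and dual to $K$, and its normal fan is unimodular. Its f-vector is $(9961,39844,65408,56770,27941,7750,1124,70)$. The space $Y$ has $87091200$ regions, and they form one orbit under $W$.
\end{thm}

Put $N=\mathrm{Hom}(M,\Z)$. By \eqref{eq:M}, the space $N_\R$ consists of the functions on $\Phi$ modulo quadratic forms. Constants are quadratic forms on $\Phi$. For a subgraph $\Theta$, let $\psi_\Theta\in N$ be the indicator function of the root subsystem it generates. This subsystem has type $A_k$ for a $k$-tube, and type $D_8$ for $O,G_3,G_7$. We attach a vector to each vertex of $K$:
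\[\rho_\Theta=\begin{cases}
\psi_\Theta&\text{for a short tube},\\
\psi_\Theta/2&\text{for a maximal $7$-tube and for }Q,\\
\psi_\Theta/3&\text{for an $8$-tube},\\
\psi_\Theta/4&\text{for }O,G_3,G_7.\end{cases}\]

\begin{lem}\label{lem:rays}
The vectors $\rho_\Theta$ lie in $N$, and they satisfy the following identities.
\begin{itemize}
\item[(i)] The vector $\rho_Q$ equals $\psi$ of either claw.
\item[(ii)] If $\Theta$ generates $\{\alpha:\alpha\cdot v\text{ is even}\}$, where $v\in E_8$ and $v\cdot v=4$, then $\rho_\Theta$ is represented by the indicator function of $|\alpha\cdot v|=2$, and also by $-\frac12|\alpha\cdot v|$.
\item[(iii)] For an extra edge $\{L,\Theta\}$ we have $\psi_{L\cap\Theta}=\rho_L+\rho_\Theta$ if $\Theta$ is a tube, and $\psi_{L\cap\Theta}=2\rho_L+\rho_\Theta$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(i) Project a root to the span of one claw. The squared length is $2$ on the subsystem of that claw, $0$ on the subsystem of the other claw, and $1$ on all other roots.

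(ii) The number $m=|\alpha\cdot v|$ is $0$, $1$ or $2$. The three functions differ by $(1-m^2)/4$ and $m^2/2$.

(iii) Use coordinates $x_1,\dots,x_9$ with sum zero for the subsystem $A_8$ of $L$. The other $84$ roots are indexed by triples. They have $x_i=2/3$ on the triple and $x_i=-1/3$ elsewhere. Let the subsystem of $L\cap\Theta$ be supported on the first seven or eight coordinates. The subsystem of $\Theta$ is invariant under permuting these coordinates. It is not contained in $A_8$, because $L\cup\Theta$ contains a claw. By counting orbits, its additional roots are the $7$ triples $i89$ in the first case, and the $28$ triples $ij9$ in the second case. Evaluation on each orbit shows that the two sides of the asserted identities differ by
\[\tfrac16-\tfrac12(x_8^2+x_8x_9+x_9^2)\qquad\text{and}\qquad\tfrac1{12}-\tfrac34x_9^2 .\]

By (i) and (ii), the vectors for $Q,O,G_3,G_7$ lie in $N$. By (iii) we have $2\rho_L\in N$. Since $3\rho_L\in N$, we get $\rho_L\in N$. Another application of (iii) covers the maximal $7$-tubes.
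\end{proof}

\begin{prop}\label{prop:basis}
The $70$ vectors $\rho_\Theta$ are part of a basis of the lattice $N\simeq\Z^{84}$.
\end{prop}

\begin{proof}
Suppose that $f=\sum c_\Theta\rho_\Theta$ lies in $N$, with real coefficients. We must show that these are integers. We pair $f$ with suitable units, and we remove each term once its coefficient is known to be an integer.

We first use units supported on outer roots. These annihilate $\rho_\Theta$ for $\Theta\subseteq O$. They also annihilate $\rho_L$ for each $8$-tube $L$, because Lemma \ref{lem:rays}(iii) gives
\begin{equation}\label{eq:L}
\rho_L=\tfrac12(\psi_{O_k}-\rho_O),\qquad\text{where $L\cap O=O_k$ and $k$ is even.}
\end{equation}
Put $S_0=\{1\}$ and $S_k=\{0,k,k+1\}$ for $1\le k\le6$. These are the labels of the roots $s_k\cdots s_1b_1$. By Lemma \ref{lem:rays}, the other vectors have representatives whose outer support is as follows, up to $\mathrm{Aut}(\Gamma)$:
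\[\begin{array}{l|l|c}
\Theta&\text{outer support}&\text{value}\\\hline
b_1a_1\cdots a_k\ \ (0\le k\le4)&S_0,\dots,S_k&1\\
H_7&S_0,\dots,S_5\text{ and their images under }i\mapsto6-i&1/2\\
G_7\ \ (v=2e_1)&S_0,\dots,S_6&1\\
Q&1,\ 012,\ 023,\ 027,\ 01237,\ 137&1
\end{array}\]
For $G_3$ we use the image of the row $G_7$ under $i\mapsto2-i$. Apart from $01237$ and $137$, every label that occurs has one odd element and at most two even elements.

For a label $S$ containing non-adjacent indices $i,j$, let
\[\delta_{ij}(S)=[S]-[s_iS]-[s_jS]+[s_is_jS]\ \in\ \Z^\Phi.\]
The corresponding sum of squares of roots is $\pm2a_ia_j$. By \eqref{eq:M}, any two such labels give a unit $\delta_{ij}(S)\pm\delta_{ij}(S')$.

The unit $\delta_{37}(137)\pm\delta_{37}(357)$ pairs with $f$ to $c_Q$, so we remove $Q$. Next take $\delta_{0,k+1}(S_k)\pm\delta_{0,k+1}(S')$ for $1\le k\le5$, where $S'=01246$ for odd $k$ and $S'=01235$ for even $k$. The second summand avoids all remaining supports. On those supports, the first summand is
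\[[012]-[023]-[027],\qquad[S_k]-[S_{k+1}],\qquad[056]-[067]+[016]\]
for $k=1$, for $k=2,3,4$, and for $k=5$. The pairing with $f$ is the coefficient of $b_1a_1\cdots a_k$ if $k\le4$, and the coefficient of $H_7$ if $k=5$. We remove these terms and, by symmetry, their images under $\mathrm{Aut}(\Gamma)$.

Now only $b_1,b_5,G_3,G_7$ contribute on outer roots. The eight labels with a given single odd element form two frames of a $D_4$. For the element $7$, these frames are $\{7,047,267,02467\}$ and $\{027,247,467,067\}$. Their ratio pairs to $-c_{G_7}$. We remove $G_7$ and, by symmetry, $G_3$. The odd elements $1$ and $5$ then give the coefficients of $b_1$ and $b_5$.

By \eqref{eq:L}, what remains has the form
\[f=\sum_Tc_T\psi_T+\frac12\sum_{k\in\Z/8}c_k\psi_{O_k}+d\,\psi_O.\]
Here $T$ runs over the short tubes in $O$, and $c_k$ is the coefficient of $O_k$ or of the $8$-tube containing it. This function vanishes on outer roots. Write $f_{pq}=f(h_p-h_q)$. Subsystems as in Lemma \ref{lem:sign}(b), formed in the basis $h$, show that
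\[f_{pq}+f_{rs}\ \equiv\ f_{pr}+f_{qs}\ \equiv\ f_{ps}+f_{qr}\pmod\Z\qquad\text{for }p<q<r<s<p+8.\]
For $p=q-1$ and $s=r+1$, the second congruence says that the coefficient of the short tube $a_q\cdots a_{r-1}$ is an integer. After removing these terms, the first congruence for $(k-1,k,k+1,k+2)$ says that $c_k\in\Z$. We are left with $f=c_O\rho_O$. A subsystem as in Lemma \ref{lem:sign}(c), again in the basis $h$, gives $c_O\in\Z$.
\end{proof}

For a region $P'$, let $\trop(P')\subset N_\R$ be the set of all limits
\[u\ \longmapsto\ \lim_{\varepsilon\to0}\frac{\log|u(p_\varepsilon)|}{\log\varepsilon}\qquad(u\in M),\]
where $p_\varepsilon$ is a family of points in $P'$. By Theorem \ref{thm:param}, such a limit for $P$ is determined by its values $w\in\R^8$ on $y_1,\dots,y_8$. Thus $\trop(P)$ is the image of the piecewise linear map $\tau:\R^8\to N_\R$ given by $\tau(w)(u)=\trop(u)(w)$. Evaluation on $y$ is a linear map $\pi:N_\R\to\R^8$ with $\pi\circ\tau=\mathrm{id}$.

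\begin{prop}\label{prop:trop}
For each simplex of $K$, the cone on its vectors $\rho_\Theta$ lies in $\trop(P)$. Every element of $W$ that preserves $\Gamma\subset\Phi$ also preserves $P$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:sphere} and Lemma \ref{lem:rays}(iii), it suffices to treat the cones spanned by the vectors $\psi_\Theta$ for a simplex of $\widetilde K$. Assume first that this simplex does not contain $G_7$. Replace $Q$, if present, by the claw with center $a_5$.

The simple roots of our chamber are the elements of $\Gamma\setminus\{a_7,a_0\}$. The roots $a_0=e_1+e_2$ and $a_7=\s\emptyset$ lie in the closed chamber, and $a_0\cdot a_7=1$. Call a member of the simplex {\em large} if it meets $\{a_7,a_0\}$, and {\em small} otherwise. The large members form a chain. We attach a vector $\omega_\Theta$ to each of them.

Let $T$ be a large $k$-tube. Deleting the edge $a_7a_0$ leaves one or two paths, which start at $a_0$ or $a_7$. For each initial segment of these paths, subtract its later roots from its first root. This gives roots $r_1,\dots,r_k$ with $r_i\cdot r_j=1$ for $i\ne j$. The subsystem of $T$ consists of the $r_i$ and the $r_i-r_j$. Put $\omega_T=r_1+\dots+r_k$. If $\alpha$ is a root outside this subsystem, then the numbers $\alpha\cdot r_i$ lie all in $\{0,1\}$ or all in $\{0,-1\}$. Checking also $\alpha=r_i$ and $\alpha=r_i-r_j$, we find
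\[\sum_i(\alpha\cdot r_i)^2-|\alpha\cdot\omega_T|\,=\,2\psi_T(\alpha).\]
So $-\frac12|\alpha\cdot\omega_T|$ represents $\psi_T$. For the other large members we put
\[\omega_O=\tfrac12(3,1,1,1,1,1,1,-1),\qquad\omega_{G_3}=(1,1,1,1,0,0,0,0).\]
These vectors have product $2$ with $a_0$ and $a_7$, and product $0$ with the other roots of $O$ and $G_3$ respectively. By Lemma \ref{lem:rays}(ii), the function $-\frac12|\alpha\cdot\omega_\Theta|$ represents $\rho_\Theta$ in these two cases.

Each $\omega_\Theta$ is orthogonal to the simple roots that lie in $\Theta$ or are not adjacent to $\Theta$, and it is nonnegative on the other simple roots. Hence it lies in the closed chamber and is orthogonal to all small members.

We claim that, for each root $\alpha$, no two of the numbers $\alpha\cdot\omega_\Theta$ have opposite signs. For tubes, these numbers are partial sums of one sequence $\alpha\cdot r_1,\alpha\cdot r_2,\dots$. Its terms have no opposite signs unless $\alpha=r_i-r_j$, and then its only nonzero terms are one $1$ and one $-1$. For $v=\omega_O$ or $v=\omega_{G_3}$ we have $v\cdot r_i=2$. If $\alpha\cdot v>0>\alpha\cdot r_i$, then $\alpha+r_i$ would be a root whose product with $v$ is at least $3$. This is impossible, and the claim follows.

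Given weights $w_\Theta\ge0$, put $\omega=\sum_{\Theta\text{ large}}w_\Theta\omega_\Theta$. Consider the point $t=\frac12\log(1/\varepsilon)\,\omega+t'$ of the chamber, where $t'$ is defined on simple roots $\gamma$ by
\[\gamma\cdot t'=\varepsilon^{m(\gamma)},\qquad m(\gamma)=\sum_{\Theta\ni\gamma,\ \Theta\text{ small}}w_\Theta.\]
We read off the order of $|\Delta_\alpha|$ in $\varepsilon$ from \eqref{eq:sinh}. If $\alpha\cdot\omega\ne0$, it is $-\frac12|\alpha\cdot\omega|$. If $\alpha\cdot\omega=0$, it is $0$ for a spinor, and it is the minimum of $m(\gamma)$ over the simple roots in $\alpha$ for $\alpha\in D_8$. These simple roots form a connected set and the small members are compatible, so that minimum equals $\sum_{\Theta\text{ small}}w_\Theta\psi_\Theta(\alpha)$. By the claim, the order in all cases is
\[\sum_{\Theta\text{ small}}w_\Theta\psi_\Theta(\alpha)\ -\ \frac12\sum_{\Theta\text{ large}}w_\Theta|\alpha\cdot\omega_\Theta|.\]
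So our cone lies in $\trop(P)$. Scaling a fixed $t$ by $\varepsilon$ shows that $\psi_{G_7}$ lies in $\trop(P)$ too.

Now let $w\in W$ preserve $\Gamma$. It permutes the vectors $\rho_\Theta$, so all of them lie in $\trop(wP)$. Each $y_i$ pairs positively with one of these vectors and negatively with another:
\[\begin{array}{c|cccccccc}
&y_1&y_2&y_3&y_4&y_5&y_6&y_7&y_8\\\hline
+&b_1&b_5&a_6&b_1&a_1a_2&G_7&a_1&a_4\\
-&a_1a_2a_3&a_4a_5&a_4a_5b_5&a_0a_1a_2a_3&a_3&a_7&a_2&a_5
\end{array}\]
Thus $|y_i|$ takes arbitrarily small and arbitrarily large values on the connected set $wP$. Since $y_i$ omits the values $0$ and $-1$, it is positive there. Hence $wP=P$. Finally, the automorphism $i\mapsto i+4$ carries the simplices containing $G_7$ to simplices treated above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
By Proposition \ref{prop:basis}, the cones of $K$ form a simplicial fan in $N_\R$. By Proposition \ref{prop:trop}, the map $\pi$ is injective on this fan. It therefore embeds the $7$-sphere $K$ into the sphere of rays in $\R^8$. By invariance of domain, the embedding is onto. We obtain a complete fan $\Sigma$ in $\R^8$, and $\tau$ is linear on each of its cones. It is not linear on the union of two maximal cones, because their images span a space of dimension at least $9$.

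The group $M$ is generated by the $y_i$ and the irreducible factors of $g$. So the maximal domains of linearity of $\tau$ are the maximal cones in the normal fan of $\Pi$. Hence that fan is $\Sigma$. Since $\tau(\Z^8)\subset N$, Proposition \ref{prop:basis} shows that each lattice point in a cone of $\Sigma$ is an integer combination of the generators $\pi(\rho_\Theta)$ of that cone. So $\Sigma$ is unimodular. The f-vector comes from Theorem \ref{thm:sphere}.

Any two regions are joined by a path in $\R^8$ that crosses the $84$ hypersurfaces transversally at general points. Quadratic Cremona transformations carry a cubic condition to a conic condition, that to a collinearity, and that to the exceptional divisor over $p_i=p_j$. Near a general point of this divisor, the transposition of $p_i$ and $p_j$ is a reflection which exchanges the two sides. So regions that are adjacent along the path are $W$-equivalent, and $W$ acts transitively.

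To find the stabilizer of $P$, we show that $\Gamma$ is the set of roots that lie in no sum frame. If $\alpha\in\Gamma$ were in a sum frame $C$, then $C/A$ would approach $0$ on $P$, because $\psi_\alpha\in\trop(P)$. This contradicts \eqref{eq:sum}. Conversely, rule $(*)$ covers $18$, $18^+$, all $jk^+$ with $2\le j<k\le7$, and all spinors except $\s\emptyset$ and $\s{18}$. The spinor $\s{18}$ is not a seed, so Lemma \ref{lem:order} covers it. The remaining roots outside $\Gamma$ are $1j,1j^+$ for $3\le j\le7$, and $ij,i8^+$ for $2\le i\le j-2$. Lemma \ref{lem:sign}(b) covers them, with the signed indices
\[(1,2,j,8),\quad(1,8,-j,-2),\quad(1,i,i+1,j),\quad(1,i,i+1,-8).\]
Together with Proposition \ref{prop:trop}, this shows that $P$ and $\Gamma$ have the same stabilizer. The graph $\Gamma$ is connected and spans $\R^8$, so only $\pm1$ fix all its vertices. The stabilizer thus has order $8$, and there are $696729600/8=87091200$ regions.
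\end{proof}

\section{Canonical Forms and Amplitudes}\label{sec6}

We are ready to prove the main result. Each region has a toric neighborhood, and the canonical forms will glue these neighborhoods inside the log canonical model.

\begin{thm}\label{thm:main}
The log canonical model of $Y$ has a smooth quasi-projective open subset $V\supset Y$, with simple normal crossing boundary, in which the closure of each region is homeomorphic to $\Pi$ as a stratified space. Let $X$ be any smooth projective real compactification of $V$ such that $X\setminus Y$ has simple normal crossings. Then $X$ is a positive geometry with the closure of any region. The canonical form of $(X,\overline P)$ is $\Omega=\dlog y_1\wedge\dots\wedge\dlog y_8$.
\end{thm}

Such a compactification exists, since resolution of singularities can be carried out without changing the simple normal crossing locus \cite[Chapter 10]{Kol}.

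\begin{proof}
Let $X_\Pi$ be the projective toric variety of $\Pi$. The Laurent polynomial $g$ is a section of its ample line bundle. So $U=\{g\ne0\}$ is an affine open subset of $X_\Pi$, and it meets the dense torus in $Y$. We scale $g$ to be subtraction-free. Then all its initial forms are subtraction-free as well. Hence $U$ contains the nonnegative part of $X_\Pi$, and in particular it meets every torus orbit. That nonnegative part is the closure $\overline P$. The moment map identifies it with $\Pi$, respecting strata.

We use a standard fact about toric varieties; see \cite[Chapter 2]{Kol} for the discrepancy calculation. If $\Omega$ has a pole along a prime divisor $E$ on a normal birational model of the torus, then $E$ defines a toric valuation and the pole is simple. The center of such an $E$ on $X_\Pi$ is an orbit closure. Therefore:
\begin{equation}\label{eq:center}
\text{every divisor along which $\Omega$ has a pole has a center on $U$.}
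\end{equation}

We claim that the degree zero part of $R[\Omega^{-1}]$ equals $\cO(U)$. It is contained in $\cO(Y)$, because $\Omega$ has no zeros on $Y$. Choose a normal crossing compactification $X'$ of $Y$ on which all toric divisors of $X_\Pi$ appear. As a section of $K_{X'}+B$, the form $\Omega$ vanishes on those components of $B$ along which it has no pole. So, for $f\in\cO(Y)$, the form $f\Omega^m$ lies in $R$ for large $m$ exactly when $f$ is regular along all polar divisors of $\Omega$ on $X'$. This holds for $f\in\cO(U)$, by \eqref{eq:center}. Conversely, it implies that $f$ is regular along each component of $U\setminus Y$, and hence on the normal variety $U$. This proves the claim.

Thus $U$ is the open set $\{\Omega\ne0\}$ in $\Proj R$. Let $V$ be the union of its finitely many $W$-translates. It is separated, of finite type, and defined over $\R$. The sheaf $\cO(1)$ is invertible and ample on $V$, so $V$ is quasi-projective. By Theorem \ref{thm:polytope}, it is smooth with simple normal crossing boundary, and each region has a closure in $V$ that is a translate of $\overline P$.

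Now consider $X$. For a face $F$ of $\Pi$, let $Z_F\subseteq X_\Pi$ be the orbit closure, and let $\Omega_F$ be the wedge product of the forms $\dlog$ for a basis of its characters. Let $X_F$ be the closure of $Z_F\cap U$ in $X$. It is a closed stratum of $X$, so it is smooth, and it is rational. The boundary components of the face $X_F\cap\overline P$ are the $X_{F'}$, where $F'$ is a facet of $F$. The form $\Omega_F$ has a simple pole along $X_{F'}$. With the boundary orientation, its residue is $\Omega_{F'}$, as one sees in toric coordinates on $U$.

The form $\Omega_F$ has no other poles on $X_F$. Indeed, \eqref{eq:center} applies equally to $Z_F$, so any polar divisor meets $Z_F\cap U$ and is one of the $X_{F'}$. Finally, $X_F$ has no holomorphic top forms if $\dim F>0$, so $\Omega_F$ is determined by its residues. By induction on $\dim F$, each pair $(X_F,X_F\cap\overline P)$ is a positive geometry. The case $F=\Pi$ is the assertion for $P$. The argument used only that $U$ is open in $X$, so it applies to every region.
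\end{proof}

Since $Y(\R)$ is dense in $X(\R)$, the closed $8$-manifold $X(\R)=V(\R)$ is tiled by $87091200$ copies of $\Pi$. The lower levels of our construction give the same conclusion for fewer points. The case $n=6$ below is due to \cite{EGPSY}, and the case $n=7$ was conjectured there.

\begin{cor}\label{cor:all}
For $n=5,6,7$, the closure of each region of $Y(3,n)$ in the log canonical compactification is a positive geometry, and it is homeomorphic to a simple polytope as a stratified space. Thus the moduli spaces of marked del Pezzo surfaces are positive geometries in all degrees.
\end{cor}

\begin{proof}
After a change of marking, $\Phi_n$ is the root system of the first $n$ points, and its cross ratios are pulled back from $Y(3,n)$. The unit groups have ranks $5,15,35$. So the first $5,15,35$ members of the list in the proof of Theorem \ref{thm:param} are bases, and that theorem holds for $Y(3,n)$ with the coordinates $y_1,\dots,y_{2n-8}$. The Newton polytope is full-dimensional, because each $1+y_i$ is a unit. As above, its toric chart $U$ is open in the log canonical model; that step did not use smoothness. By \cite[Theorem 1.2]{HKT}, this model is a smooth projective variety with simple normal crossing boundary. Hence the polytope is simple, and the residue argument applies. The proof of transitivity is unchanged. For fewer than five points the moduli space is a point.
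\end{proof}

We close with the amplitude. By Proposition \ref{prop:basis}, there is a basis of $M$ consisting of $70$ units $u_\Theta$ dual to the $\rho_\Theta$ and $14$ units annihilated by all $\rho_\Theta$. Each $u_\Theta$ is regular on $U$ and vanishes on exactly one facet of $\overline P$. These units play the role of the $u$-variables in \cite{EGPSY}.

\begin{cor}\label{cor:amplitude}
For positive parameters $s_\Theta$, the leading term of the string integral of the $E_8$ pezzotope is a sum over the $9961$ maximal simplices $\nu$ of $K$:
\[\lim_{\varepsilon\to0^+}\ \varepsilon^8\int_P\prod_\Theta u_\Theta^{\varepsilon s_\Theta}\ \Omega\ \ =\ \ \sum_\nu\ \prod_{\Theta\in\nu}\frac1{s_\Theta}.\]
\end{cor}

\begin{proof}
Substitute $y_i=\exp(-w_i/\varepsilon)$. Since $u_\Theta$ is subtraction-free, $\varepsilon\log u_\Theta+\trop(u_\Theta)(w)$ tends to zero uniformly in $w$. The limit is therefore $\int_{\R^8}\exp(-\sum s_\Theta\trop(u_\Theta))\,dw$. On the cone of $\Sigma$ for $\nu$, the functions $\trop(u_\Theta)$ with $\Theta\in\nu$ are unimodular coordinates, and the others vanish. So this cone contributes $\prod_{\Theta\in\nu}s_\Theta^{-1}$.
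\end{proof}

\end{document}
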